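\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Birkhoff averages on planar repellers]{Multifractal analysis of Birkhoff averages on non-conformal planar repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conditional variational principle for the Hausdorff spectrum of the Birkhoff averages of any continuous potential on any mixing $C^1$ surface repeller with a dominated splitting. No product structure, transversality or H\"older regularity is assumed. Inside the domain of the spectrum, we also prove this principle for the planar self-affine sets with the strong open set condition whose linear parts are not strongly irreducible. We then show that it does not hold for all planar repellers: for every finite $r$, there is a $C^r$ repeller in the plane whose Hausdorff dimension exceeds the supremum of the dimensions of its invariant measures.
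\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an expanding map, $\Lambda$ a compact invariant set, and $\varphi:\Lambda\to\R^d$ a continuous potential with Birkhoff sums $S_n\varphi=\sum_{l=0}^{n-1}\varphi\circ f^l$. The Hausdorff spectrum of $\varphi$ assigns to $\alpha\in\R^d$ the Hausdorff dimension of
$$
E_\varphi(\alpha)=\Big\{x\in\Lambda:\ \lim_{n\to\infty}\frac{S_n\varphi(x)}{n}=\alpha\Big\}.
$$
On a mixing conformal repeller it is given, inside its domain, by the conditional variational principle (see \cite{BS,FLW})
\begin{equation}\label{VP}
\dim E_\varphi(\alpha)=\sup\Big\{\dim\nu:\ \nu\text{ ergodic},\ \int\varphi\,d\nu=\alpha\Big\}.
\end{equation}

Without conformality, Barral and Mensi \cite{BM} found the spectrum of Dini potentials on self-affine Sierpinski carpets, and that of almost-multiplicative functions on the associated symbolic spaces. Barral and Feng \cite{BF} extended this to asymptotically additive potentials and to Sierpinski sponges, and Reeve \cite{Re} treated continuous potentials on Lalley--Gatzouras carpets. These works use the alignment of the cylinders in columns. At the other extreme, one can ask that the relevant projections be as large as possible. This holds for typical translations \cite{JS,KR} and, by \cite{BHR}, for strongly irreducible planar self-affine sets, whose spectrum was found by B\'ar\'any, Jordan, K\"aenm\"aki and Rams \cite{BJKR}.

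For a constant potential, (\ref{VP}) says that $\dim\Lambda$ is approached by the dimensions of ergodic measures. This is known for carpets \cite{Mc,LG,Ba,KP}, for some product maps \cite{GP}, and for $C^2$ skew products close to a carpet \cite{Lu}. Recently Li, Pan, Tong and Xu \cite{LPTX} proved that $\dim\Lambda$ is the zero of the subadditive pressure for generic surface repellers, and for the dominated $C^{1+\gamma}$ ones whose strong unstable direction really depends on the past. On the other hand, Das and Simmons \cite{DS} showed that the approximation fails for some self-affine sponges in $\R^3$. The natural question is therefore whether (\ref{VP}) holds for every repeller in dimension two.

We show that the answer is yes under domination and no in general. Theorem~\ref{thA} gives the whole spectrum, boundary included, for all dominated $C^1$ systems. Theorem~\ref{thB} removes domination for the affine systems that are not strongly irreducible, which are not covered by \cite{BJKR}. Theorem~\ref{thC} gives planar counterexamples of any finite smoothness. To our knowledge, each of these results is new even for constant potentials.

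The upper bounds rest on McMullen's idea \cite{Mc} of selecting a good scale by telescoping. We apply it without defining any projection: we count the orbit segments that meet a thin tube, and a Frostman measure bounds this count. The lower bounds use the concatenation of orbit segments familiar from \cite{FLW}. As in \cite{DS}, the counterexample uses a non-invariant measure that is periodic on a logarithmic time scale, but the gap comes from a nonlinear term with zero derivative on the repeller.

Section~\ref{sec2} describes the setting and Section~\ref{sec3} states the results. Theorem~\ref{thA} is proved in Section~\ref{sec4}, and the other two in Section~\ref{sec5}.

\section{Expanding sets and domination}\label{sec2}

Let $f$ be a continuous self-map of a compact metric space $(X,d)$, and $\M$ its set of invariant probability measures. We fix a distance $\dist$ inducing the weak$^*$ topology on probability measures. Let $\E_n(x)$ be the empirical measure of $x,\dots,f^{n-1}x$. For a closed set $\K\subset\M$ put
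$$
G(\K)=\{x:\ \dist(\E_n(x),\K)\to0\},\qquad G(\mu)=G(\{\mu\}).
$$
Thus $E_\varphi(\alpha)=G(\{\mu:\int\varphi\,d\mu=\alpha\})$. We write $L_\varphi=\{\int\varphi\,d\mu:\mu\in\M\}$.

Let $d_n(x,y)=\max_{0\le l\le n}d(f^lx,f^ly)$, with closed balls $B_n(x,\delta)$. A set is $(n,\delta)$-separated if its points are at mutual $d_n$-distance greater than $\delta$. The diameter of $Y$ is $|Y|$, and $\dim\nu=\inf\{\dim Y:\nu(Y)=1\}$. The letter $C$ denotes constants that may change from line to line.

\subsection{Definitions}

Let $\Lambda$ be a compact subset of a Riemannian surface, and $f$ a $C^1$ map defined near $\Lambda$, with $f(\Lambda)=\Lambda$. We call $(\Lambda,f)$ an \emph{expanding set} if:

\smallskip
{\bf (H1)} $\|Df_xv\|>\|v\|$ for all $x\in\Lambda$ and $v\ne0$;

{\bf (H2)} $(\Lambda,f)$ is a factor of a mixing one-sided subshift of finite type.
\smallskip

\noindent A \emph{repeller} is a locally maximal set satisfying (H1). Mixing repellers satisfy (H2), because they have Markov partitions \cite{PU}. By (H2), ergodic measures are dense in $\M$ \cite{Si}. The expanding set is \emph{dominated} if:

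\smallskip
{\bf (H3)} there are a continuous invariant line field $E$ on $\Lambda$ and $n_0\ge1$ such that $\|Df^{n_0}_x|E_x\|^2<|\det Df^{n_0}_x|$ for all $x\in\Lambda$.
\smallskip

\noindent In that case we put
$$
a(x)=\log\|Df_x|E_x\|,\quad b(x)=\log|\det Df_x|-a(x),\quad a_n=S_na,\quad b_n=S_nb.
$$

\subsection{Some properties of dominated expanding sets}\label{prop}

We may assume that $0<a<b$ everywhere. Indeed, rescaling the metric on $E$ and $E^\perp$ by continuous factors replaces $a$ and $b$ by the cohomologous functions $a_{n_0}/n_0$ and $b_{n_0}/n_0$. A further large constant factor on $E^\perp$ makes the off-diagonal entry of $Df$ small, so that (H1) holds. We then approximate by a smooth metric.

For nearby points $x\neq y$ of $\Lambda$, let $v^1,v^2$ be the lengths of the components of $\exp_x^{-1}y$ along $E_x,E_x^\perp$, and let $s=v^2/v^1$. A tilde denotes the same quantities for $(fx,fy)$. As $f$ is $C^1$, there is a nondecreasing function $\eta$ with $\eta(0^+)=0$ such that, for $r=d(x,y)$,
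$$
|\tilde v^1-e^{a(x)}v^1|\le Cv^2+\eta(r)r,\qquad |\tilde v^2-e^{b(x)}v^2|\le\eta(r)r.
$$
Call $(x,y)$ \emph{steep} if $s\ge\kappa$ and \emph{flat} otherwise. Choose $\kappa$ small, and then $\delta_0$ small. Since $a<b$, there are $\theta<1<\lambda<L$ such that, for $r\le\delta_0$:
\begin{itemize}
\item $\lambda r\le d(fx,fy)\le Lr$;
\item if $(x,y)$ is steep, so is $(fx,fy)$, and $\log(\tilde v^2/v^2)=b(x)+O(\eta(r))$;
\item if $(x,y)$ is flat, $\log(\tilde v^1/v^1)=a(x)+O(s+\eta(r))$ and $s\le\theta\tilde s+O(\eta(r))$.
\end{itemize}
In particular, if $d_n(x,y)\le\delta_0$, then $d_n(x,y)=d(f^nx,f^ny)$ and $d(f^lx,f^ly)\le\lambda^{l-n}\delta_0$ for $l\le n$. Hence $\dist(\E_n(x),\E_n(y))=o(1)$, $a_n(x)-a_n(y)=o(n)$ and $b_n(x)-b_n(y)=o(n)$, uniformly over such pairs.

\begin{lemma}\label{secant}
There is a nondecreasing sequence $\epsilon_n=o(n)$ such that, whenever $0<d_n(x,y)\le\delta_0$, we have for some $0\le j\le n$
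$$
\Big|\log\frac{d(f^nx,f^ny)}{d(x,y)}-a_j(x)-b_{n-j}(f^jx)\Big|\le\epsilon_n.
$$
One can take $j=0$ if $(x,y)$ is steep, and $j=n$ if $(f^nx,f^ny)$ is flat.
\end{lemma}

\begin{proof}
Let $r_l$ and $s_l$ be the distance and the slope at time $l$. Let $j$ be the first time at which the pair is steep, or $j=n$ if there is none. Since $r_l\le\lambda^{l-n}\delta_0$, we have $\sum_{l\le n}\eta(r_l)=o(n)$. Iterating $s_l\le\theta s_{l+1}+O(\eta(r_l))$ backwards from $s_{j-1}<\kappa$ gives $\sum_{l<j}s_l=o(n)$. The distance is comparable to $v^1$ for flat pairs and to $v^2$ for steep ones, and it changes by a bounded factor in one step. It remains to add up the logarithmic increments.
\end{proof}

Fix $\delta>0$ with $\max(L,8)\,\delta\le\delta_0$. Call $Z\subset\Lambda$ \emph{$n$-thin} if $|Z|\le\delta$ and every flat pair of points of $Z$ is at distance at most $e^{-n\max b}$. Lemma~\ref{secant} gives, uniformly in $x$ and in the $n$-thin set $Z$,
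\begin{equation}\label{diam}
|B_n(x,4\delta)|\le e^{-a_n(x)+o(n)},\qquad |Z\cap B_n(x,4\delta)|\le e^{-b_n(x)+o(n)}.
\end{equation}
Applying the lemma at the first time at which the distance would exceed $\delta$, we also get
\begin{equation}\label{ball}
d(x,y)\le\delta e^{-b_n(x)-\epsilon_n}\ \Longrightarrow\ d_n(x,y)\le\delta.
\end{equation}

The set $\Lambda$ is covered by $C^{n+1}$ sets of $d_n$-diameter at most $\delta$. If $W$ is $(n,3\delta)$-separated, the balls $B_n(w,3\delta)$, $w\in W$, have bounded overlap. Indeed, $f^n$ sends the centres of those containing $x$ injectively onto a $3\delta$-separated subset of $B(f^nx,3\delta)$.

Finally, there are an integer $g$ and a rule that assigns to every sequence of \emph{segments} $(x_i,n_i)\in\Lambda\times\mathbb N$ a point $z\in\Lambda$, its \emph{concatenation}, such that
$$
d_{n_i}(f^{T_{i-1}}z,x_i)\le\delta\quad(i\ge1),\qquad T_i=\sum_{l\le i}(n_l+g).
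$$
To define it, choose $c$ such that the cylinders of length $c$ in (H2) have images of diameter at most $\delta$. Keep the first $n_i+c$ letters of a fixed coding of $x_i$, and join consecutive words by a word of fixed length depending only on these two words. When each segment ranges over a finite set, $z$ depends continuously on the sequence. Moreover, $f^{T_1}z$ is the concatenation of the shifted sequence.

\subsection{Examples}\label{ex}

The Sierpinski carpets of \cite{BM}, with the toral map $(x,y)\mapsto(r_1x,r_2y)$ and $r_1<r_2$, are dominated expanding sets. So are their continuations under all $C^1$-small perturbations of this map. The self-affine symbolic space of \cite{BM} is covered as well: with the square of its distance, it is bi-Lipschitz equivalent to the carpet having the same digits in the bases $r_1^2,r_2^2$.

If $\psi$ is almost-multiplicative, then on its support $n^{-1}\log\psi([x|n])$ is uniformly approximated, for large $n$, by Birkhoff averages of the continuous potentials $m^{-1}\log\psi([x|m])$. Its level sets are therefore of the form $G(\K)$.

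\section{Main results}\label{sec3}

\subsection{Multifractal analysis under domination}

For $\mu\in\M$ define
$$
D(\mu)=\lim_{\ep\to0}\ \sup\{\dim\nu:\ \nu\text{ ergodic},\ \dist(\nu,\mu)<\ep\}.
$$

\begin{theorem}\label{thA}
Let $(\Lambda,f)$ be a dominated $C^1$ expanding set on a surface, and let $\varphi:\Lambda\to\R^d$ be continuous.

(i) For every non-empty closed set $\K\subset\M$, $\dim G(\K)=\max_{\K}D$. In particular, $\dim G(\mu)=D(\mu)$ for all $\mu\in\M$, and $\dim\Lambda=\sup\{\dim\nu:\nu\text{ ergodic}\}$.

(ii) $E_\varphi(\alpha)$ is non-empty if and only if $\alpha\in L_\varphi$, and then
$$
\dim E_\varphi(\alpha)=\max\Big\{D(\mu):\ \mu\in\M,\ \int\varphi\,d\mu=\alpha\Big\}.
$$

(iii) On the relative interior of $L_\varphi$, the spectrum is continuous and (\ref{VP}) holds.
\end{theorem}

\begin{remark}
On a Sierpinski carpet, the formula of \cite{KP} for ergodic measures gives
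$$
D(\mu)=\frac{h(\mu)}{\log r_2}+\Big(\frac1{\log r_1}-\frac1{\log r_2}\Big)h(\mu_1),
$$
where $h$ is the entropy and $\mu_1$ is the first marginal of $\mu$. Indeed, the right-hand side is upper semicontinuous, and it does not decrease when $\mu$ is approximated by block Bernoulli measures. Theorem~\ref{thA} then becomes the variational form \cite{BF} of the result of \cite{BM}. We have no closed formula for $D$ in general.
\end{remark}

\subsection{Self-affine sets without domination}

Let $f_i(z)=M_iz+c_i$, $i\in\mathcal I$, be finitely many invertible affine contractions of $\R^2$. Let $\Lambda$ be their attractor and $\pi:\Sigma=\mathcal I^{\mathbb N}\to\Lambda$ the coding map. We assume the strong open set condition: there is an open set $O$ meeting $\Lambda$ such that the sets $f_i(O)$ are disjoint and contained in $O$. Potentials and invariant measures are now taken on $\Sigma$.

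\begin{theorem}\label{thB}
Suppose that the matrices $M_i$ permute a finite non-empty set of lines. Let $\varphi:\Sigma\to\R^d$ be continuous and let $\alpha$ lie in the relative interior of $L_\varphi$. Then
$$
\dim\pi(E_\varphi(\alpha))=\sup\Big\{\dim\pi_*\nu:\ \nu\text{ ergodic},\ \int\varphi\,d\nu=\alpha\Big\}.
$$
\end{theorem}

This includes Bara\'nski carpets, and nothing is assumed about overlaps in the projections. The remaining planar affine systems are either conjugate to systems of similarities or treated in \cite{BJKR}.

\subsection{A dimension gap in the plane}

\begin{theorem}\label{thC}
For every integer $r\ge1$ there are a $C^r$ repeller $(\Lambda,f)$ in $\R^2$, conjugate to a full shift, and a locally constant potential $\varphi$ with $L_\varphi=[0,1]$, such that
$$
\sup_{\nu\in\M}\dim\nu\le\frac13<\frac13+\frac1{960(r+1)^2}\le\dim E_\varphi(1/2)\le\dim\Lambda.
$$
The derivative of $f$ is diagonal and locally constant on $\Lambda$.
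\end{theorem}

\begin{remark}
Thus (H3) cannot be dropped from Theorem~\ref{thA}, and affine maps cannot be replaced by $C^r$ maps in Theorem~\ref{thB}. By \cite{DS}, in dimension three the principle fails even for dominated affine systems. We do not know whether a planar gap can occur for a $C^\infty$ map. In our construction the ratio of the expansion exponents tends to infinity with $r$.
\end{remark}

\section{Proof of Theorem~\ref{thA}}\label{sec4}

\subsection{Auxiliary blocks}

Let $\mu\in\M$ and $0\le k\le h$. An \emph{$\ep$-block} for $(\mu,h,k)$ is a pair $(W,n)$, where $n\ge1/\ep$ and $W\subset\Lambda$ is $(n,3\delta)$-separated, such that:
\begin{itemize}
\item $\dist(\E_n(w),\mu)\le\ep$ for all $w\in W$;
\item $|n^{-1}\log\#W-h|\le\ep$;
\item each $n$-thin set meets at most $e^{(k+\ep)n}$ of the balls $B_n(w,\delta)$, $w\in W$.
\end{itemize}
The triple is \emph{admissible} if it has $\ep$-blocks for all $\ep>0$. The admissible triples form a compact set. It contains every $(\mu,0,0)$, since ergodic measures are dense and have generic points. Hence
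$$
\Delta(\mu)=\max\Big\{\frac{h-k}{\int a\,d\mu}+\frac{k}{\int b\,d\mu}:\ (\mu,h,k)\text{ admissible}\Big\}
$$
is well defined and upper semicontinuous. We will show that $\Delta=D$.

\subsection{Upper bounds for the dimensions}

The next proposition is used twice. In this section $X=\Lambda$ and $\pi$ is the identity. In Section~\ref{affine}, $X=\Sigma$ and $\pi$ is the coding map. There, every ball $B_n(x,\cdot)$ is to be read as the cylinder $[x|n]$, and ``$(n,3\delta)$-separated'' means ``with distinct prefixes of length $n$''.

\begin{proposition}\label{select}
Let $a_n,b_n$ be continuous functions on $X$, with $a_0=b_0=0$ and with increments in $n$ lying in a fixed compact subset of $(0,\infty)$. Let $\mathcal Z_1\supset\mathcal Z_2\supset\cdots$ be families of subsets of the surface. Let $F\subset G(\K)$ be a Borel set with $\dim\pi(F)>t\ge0$. Suppose that for large $n$, uniformly in $x\in F$ and $Z\in\mathcal Z_n$, we have $a_n(x)\le b_n(x)$ and
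\begin{equation}\label{hyp}
|\pi B_n(x,4\delta)|\le e^{-a_n(x)+o(n)},\qquad|Z\cap\pi B_n(x,4\delta)|\le e^{-b_n(x)+o(n)}.
\end{equation}
Then for every $\eta>0$ there are $\mu\in\K$ and numbers $0\le k\le h$, $0<\chi_1\le\chi_2$ with
$$
\frac{h-k}{\chi_1}+\frac k{\chi_2}\ge t-\eta,
$$
and $(n,3\delta)$-separated sets $W_n\subset F$, for infinitely many $n$, such that:
\begin{enumerate}
\item $\E_n\to\mu$, $a_n/n\to\chi_1$ and $b_n/n\to\chi_2$, uniformly on $W_n$;
\item $\#W_n=e^{hn+o(n)}$;
\item each $Z\in\mathcal Z_n$ meets at most $e^{kn+o(n)}$ of the sets $\pi B_n(w,\delta)$, $w\in W_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of the scales.} Frostman's lemma for analytic sets and a measurable selection give a probability measure $\nu$ on $F$ with $\nu(\pi^{-1}Y)\le C|Y|^t$ for all Borel sets $Y$. By Egorov's theorem, $\dist(\E_n,\K)\to0$ uniformly on a set $F'\subset F$ with $\nu(F')\ge1/2$. Let $I_n(x)=-\log\nu(B_n(x,3\delta))$. Since $X$ is covered by $C^{n+1}$ sets of $d_n$-diameter at most $\delta$, there is $C_1$ such that $\nu(I_n>C_1n)\le e^{-n}$ for all $n\ge1$.

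Fix an integer $J\ge1$ and let $m\to\infty$. For $x\in F'$ define
$$
n_0(x)=m,\qquad n_{j+1}(x)=\min\{n:\ a_n(x)\ge b_{n_j(x)}(x)\}\quad(0\le j\le J).
$$
Then $m=n_0\le n_1\le\dots\le n_{J+1}=O(m)$. Partition the space of probability measures into at most $m$ Borel cells of diameter $o(1)$. By the pigeonhole principle, there is $F_m\subset F'$ with $\nu(F_m)\ge e^{-o(m)}$ on which, for every $j$, the integers
$$
n_j,\qquad v_j=\lfloor a_{n_j}\rfloor,\qquad H_j=\lfloor I_{n_j}\rfloor\le C_1n_j
$$
and the cell containing $\E_{n_j}$ are constant. On $F_m$ we have $b_{n_j}=v_{j+1}+O(1)$.

Let $W^j$ be a maximal $(n_j,3\delta)$-separated subset of $F_m$. The balls $B_{n_j}(w,3\delta)$, $w\in W^j$, cover $F_m$, have bounded overlap, and have mass comparable to $e^{-H_j}$. Hence $\#W^j=e^{H_j+o(m)}$. By (\ref{hyp}) and the Frostman bound, we also have:

\smallskip
$(*)$ \emph{a set of diameter at most $e^{-v_j+o(m)}$ meets at most $e^{H_j-tv_j+o(m)}$ of the sets $\pi B_{n_j}(w,4\delta)$, $w\in W^j$.}
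\smallskip

\noindent In particular, $H_j\ge tv_j-o(m)$.

\smallskip
\emph{Counting along $Z$.} Fix $j\le J$ and $Z\in\mathcal Z_{n_j}$, and put
$$
Z'=\pi^{-1}(Z)\cap\bigcup_{w\in W^j}B_{n_j}(w,\delta).
$$
For $i\le j$, the set $Z'$ is covered by the balls $B_{n_i}(w,4\delta)$, $w\in W^i$. Let $N_i$ be the number of these balls that meet $Z'$. By (\ref{hyp}), the part of $Z'$ in any one of them projects to a set of diameter at most $e^{-v_{i+1}+o(m)}$. So for $i<j$, $(*)$ gives
$$
N_{i+1}\le N_i\,e^{H_{i+1}-tv_{i+1}+o(m)}.
$$
As $N_0\le\#W^0$, we obtain
$$
N_j\le e^{K_j+o(m)},\qquad\text{where }K_j=H_0+\sum_{i=1}^j(H_i-tv_i).
$$

\emph{Choice of $j$.} Pass to a subsequence of $m$ along which $n_j/m$, $v_j/m$, $H_j/m$ and $K_j/m$ converge, and keep the notation $n_j,v_j,H_j,K_j$ for the limits. We may also assume that $\E_{n_j}$ converges uniformly on $F_m$ to some $\mu_j\in\K$. For $1\le j\le J$ we have $H_j-K_j=tv_j-K_{j-1}$, so
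$$
\frac{H_j-K_j}{v_j}+\frac{K_j}{v_{j+1}}=t+\frac{K_j}{v_{j+1}}-\frac{K_{j-1}}{v_j}.
$$
The differences on the right telescope. Since $K_J\ge0$, and $K_0/v_1\le C$ with $C$ independent of $J$, the left-hand side is at least $t-C/J$ for some $j$. For $J>C/\eta$, take this $j$, the sets $W^j$, and
$$
\mu=\mu_j,\quad\chi_1=\frac{v_j}{n_j},\quad\chi_2=\frac{v_{j+1}}{n_j},\quad h=\frac{H_j}{n_j},\quad k=\frac{\min(K_j,H_j)}{n_j}.
$$
Taking the minimum preserves (3), and can only increase $(h-k)/\chi_1+k/\chi_2$.
\end{proof}

Let $\mathcal Z_n$ be the family of $n$-thin sets. By (\ref{diam}) the proposition applies to $F=G(\K)$. The triple $(\mu,h,k)$ that it produces is admissible, with $\chi_1=\int a\,d\mu$ and $\chi_2=\int b\,d\mu$. Therefore
\begin{equation}\label{upper}
\dim G(\K)\le\max_\K\Delta.
\end{equation}

\subsection{Lower bounds for the dimensions}

Fix $\mu\in\M$ and an admissible triple $(\mu,h,k)$ attaining $\Delta(\mu)$. Put $\chi_1=\int a\,d\mu$ and $\chi_2=\int b\,d\mu$.

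\begin{lemma}\label{mass}
For every $\eta>0$ there is $\ep>0$ with the following property. For $i\ge1$, let $W_i$ be a non-empty $(n_i,3\delta)$-separated set, let $g_i\ge0$ be an integer, and put $T_i=\sum_{l\le i}(n_l+g_l)$. Suppose that $n_{i+1}=o(T_i)$ and that, for large $i$, $(W_i,n_i)$ is an $\ep$-block and $g_i\le\ep n_i$. Let $w_i$ be independent and uniform in $W_i$, and let $z$ be a random point of $\Lambda$ such that
\begin{equation}\label{shadow}
d_{n_i}(f^{T_{i-1}}z,w_i)\le\delta\quad\text{for all }i.
\end{equation}
Then the law of $z$ has dimension at least $\Delta(\mu)-\eta$.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the set of points satisfying (\ref{shadow}) for some sequence $(w_i)$. By separation, this sequence is unique; we call its terms the letters of the point. Two points of $\Lambda'$ at $d_{T_i}$-distance at most $\delta$ have the same first $i$ letters. Given $\eta'>0$, if $\ep$ is small, then for large $i$ we have on $\Lambda'$
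$$
a_{T_i}\le(\chi_1+\eta')T_i,\qquad b_{T_i}\le(\chi_2+\eta')T_i.
$$

Let $Y\subset\Lambda'$ have diameter at most $e^{-u}$, with $u$ large. Let $p\le q$ be the largest indices such that $(\chi_2+2\eta')T_p\le u$ and $(\chi_1+2\eta')T_q\le u$. By (\ref{ball}), $Y$ has $d_{T_p}$-diameter at most $\delta$.

Let $p\le i<q$, and let $Y'\subset Y$ have $d_{T_i}$-diameter at most $\delta$. By Lemma~\ref{secant}, a flat pair in $f^{T_i}(Y')$ is at distance at most
$$
\exp\big(-u+(\chi_1+\eta')T_i+\epsilon_{T_i}\big)\le\exp\big(-\eta'T_i+o(T_i)\big)\le e^{-n_{i+1}\max b}.
$$
So $f^{T_i}(Y')$ is $n_{i+1}$-thin, and the $(i+1)$-th letter takes at most $e^{(k+\ep)n_{i+1}}$ values on $Y'$.

Fix a finite partition of $\Lambda$ into sets of diameter at most $\delta$. Classify the points of $Y'$ having a given $(i+1)$-th letter by the cells that they visit from time $T_i+n_{i+1}$ to time $T_{i+1}$. There are at most $C^{g_{i+1}+1}$ classes. Each has $d_{T_{i+1}}$-diameter at most $2\delta$, hence at most $\delta$, because this distance is attained at the final time.

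By induction, the first $q$ letters take at most $e^{(k+O(\ep))(T_q-T_p)}$ values on $Y$. Each value has probability at most $Ce^{-(h-O(\ep))T_q}$. Thus
$$
\mathbb P(z\in Y)\le C\exp\big(-(h-k)T_q-kT_p+O(\ep u)\big).
$$
Since $T_q\sim u/(\chi_1+2\eta')$ and $T_p\sim u/(\chi_2+2\eta')$, the mass distribution principle \cite{Fa} gives the result when $\eta'$ and $\ep$ are small.
\end{proof}

\begin{proposition}\label{lower}
(1) $G(\mu)\ne\emptyset$ and $\dim G(\mu)\ge\Delta(\mu)$.

(2) $D(\mu)\ge\Delta(\mu)$.

(3) Suppose that $\alpha=\int\varphi\,d\mu$ lies in the relative interior of $L_\varphi$, and let $\eta>0$. Every $\alpha'\in L_\varphi$ close enough to $\alpha$ equals $\int\varphi\,d\nu$ for some ergodic $\nu$ with $\dim\nu\ge\Delta(\mu)-\eta$.
\end{proposition}

\begin{proof}
(1) Choose a $1/l$-block $(W^l,n^l)$ for each $l\ge1$. Form the sequence $(W_i,n_i)$ by using these blocks in order, repeating the $l$-th one $l\,n^{l+1}$ times. Then $n_{i+1}=o(T_i)$, and every concatenation of segments $(w_i,n_i)$ with $w_i\in W_i$ belongs to $G(\mu)$. Lemma~\ref{mass} applies for every $\eta>0$.

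(2) Take an $\ep$-block $(W,n)$ with $g\le\ep n$. Let $m$ be the law of the concatenation of independent segments $(w_i,n)$, with $w_i$ uniform in $W$. It is invariant and ergodic for $f^{n+g}$, so
$$
\nu=\frac1{n+g}\sum_{l=0}^{n+g-1}f^l_*m
$$
is ergodic for $f$. Since $m\ll\nu$, we have $\dim\nu\ge\dim m$. As $\ep\to0$, we have $\nu\to\mu$, and $\liminf\dim m\ge\Delta(\mu)$ by Lemma~\ref{mass}.

(3) Let $e=\dim L_\varphi$. By density, there are ergodic measures whose integrals $\alpha_0,\dots,\alpha_e$ span an $e$-simplex $P$ containing $\alpha$ in its relative interior. Let $y_0,\dots,y_e$ be generic points for them. Take $\ep$ from Lemma~\ref{mass} and put $\theta=\ep/2$. Let $(W,n)$ be an $\ep'$-block, with $\ep'$ much smaller than $\ep$.

For $\beta=\sum_sp_s\alpha_s\in P$, concatenate alternately segments $(w,n)$ and $(y_s,\lfloor\theta n\rfloor)$. Here $w$ is uniform in $W$, $s$ has law $(p_s)$, and all choices are independent. Averaging over a period gives an ergodic measure $\nu_\beta$, which depends continuously on $\beta$. Lemma~\ref{mass}, with $g_i=2g+\lfloor\theta n\rfloor$, gives $\dim\nu_\beta\ge\Delta(\mu)-\eta$. Moreover, uniformly in $\beta$ as $\ep'\to0$,
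$$
\int\varphi\,d\nu_\beta=\alpha+\frac\theta{1+\theta}(\beta-\alpha)+o(1),
$$
and these integrals lie in the affine span of $P$. By Brouwer's theorem, for small $\ep'$ they cover a relative neighbourhood of $\alpha$ as $\beta$ ranges over the relative interior of $P$. (A degree argument serves the same purpose in \cite{BJKR}.)
\end{proof}

\subsection{End of the proof}

If $\nu$ is ergodic, then $\dim\nu\le\dim G(\nu)\le\Delta(\nu)$ by (\ref{upper}). As $\Delta$ is upper semicontinuous, this gives $D\le\Delta$. So $D=\Delta$ by Proposition~\ref{lower}(2). Now (\ref{upper}) and Proposition~\ref{lower}(1) give (i), and (ii) follows.

In (\ref{VP}), the inequality $\ge$ comes from the ergodic theorem, and the inequality $\le$ from (ii) and Proposition~\ref{lower}(3). The spectrum is upper semicontinuous on $L_\varphi$ by (ii), and lower semicontinuous on its relative interior by Proposition~\ref{lower}(3). This proves (iii).\qed

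\section{Proofs of Theorems~\ref{thB} and \ref{thC}}\label{sec5}

\subsection{Proof of Theorem~\ref{thB}}\label{affine}

For a word $w$, we write $f_w$ and $M_w$ for the compositions along $w$. We use the following result \cite[Proposition 6.6]{BHR}; see also \cite{LPTX} for a nonlinear extension.

\smallskip
\emph{Suppose that a planar affine system satisfies the strong open set condition, and that its linear parts are of the form $\left(\begin{smallmatrix}p_i&0\\ *&q_i\end{smallmatrix}\right)$, with $0<p_i<q_i<1$, and are not simultaneously diagonalizable. Then the projection of a Bernoulli measure with positive weights, entropy $H$ and Lyapunov exponents $0<\lambda_1<\lambda_2$ has dimension $\min\{H/\lambda_1,\,1+(H-\lambda_1)/\lambda_2\}$.}
\smallskip

The inequality $\ge$ in the theorem follows from the ergodic theorem. For the converse, let $0<t<\dim\pi(E_\varphi(\alpha))$. Let $\mathcal V$ be a finite invariant set of lines, with at least two elements if possible. Fix $\ep>0$ small, and then $\theta>0$ much smaller than $\ep$. We construct an ergodic measure with integral $\alpha$ whose projection has dimension at least $t-O(\ep)$.

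\subsubsection*{Auxiliary measures}

Suppose given sets of words $W_n\subset\mathcal I^n$, for infinitely many $n$, such that $\#W_n=e^{hn+o(n)}$ and $S_n\varphi/n\to\alpha$ uniformly on their cylinders. Take $y_0,\dots,y_e\in\Sigma$ as in the proof of Proposition~\ref{lower}(3). Let $\bar y_s$ be the prefix of $y_s$ of length $\lfloor\theta n/2\rfloor$, written twice. Fix a word $u_0$ with $f_{u_0}(\Lambda)\subset O$, and put
$$
\mathcal W=\{w\,\bar y_s\,u_0:\ w\in W_n,\ 0\le s\le e\}.
$$
When $\#\mathcal V\le2$, we keep a fixed proportion of $W_n$, and add a letter to $u_0$ if necessary, so that every $M_v$, $v\in\mathcal W$, fixes each line of $\mathcal V$. When $\#\mathcal V=1$, we arrange in the same way that these triangular matrices all have the same signs on the diagonal.

Let $m$ be the Bernoulli measure on $\mathcal W^{\mathbb N}$ for which $w$ is uniform and $s$ is independent of $w$, with law $(p_s)$. As in Proposition~\ref{lower}(3), for large $n$ we can choose positive $p_s$ such that the ergodic average $\nu$ of the shifts of $m$ satisfies $\int\varphi\,d\nu=\alpha$. Since $\dim\pi_*\nu\ge\dim\pi_*m$, it suffices to bound the latter from below.

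Suppose that $\|M_v^{-1}\|\le e^{n\chi_2'}$ for all $v\in\mathcal W$. The set $f_{u_0}(\Lambda)$ is at positive distance from the complement of $O$. Hence the sets $f_v(\Lambda)$, $v\in\mathcal W^p$, are at mutual distance at least $C^{-1}e^{-pn\chi_2'}$. A set $Y$ of diameter $e^{-u}$ therefore meets at most one of them, for some $p=u/(n\chi_2')-O(1)$. This gives
\begin{equation}\label{crude}
\dim\pi_*m\ge h/\chi_2'-o(1)\qquad(n\to\infty).
\end{equation}

Suppose in addition that each $M_v$ preserves a line $V$ and acts on $\R^2/V$ with ratio at least $e^{-n\chi_1'}$, where $\chi_1'\le\chi_2'$. Suppose also that, for some constant $C_2$, each strip parallel to $V$ of width $e^{-C_2n}$ meets at most $e^{kn+o(n)}$ of the sets $f_w(\Lambda)$, $w\in W_n$. For some $q=u/(n\chi_1')-O(1)$, all the sets $f_v^{-1}(Y)$ with $v\in\mathcal W^i$ and $i<q$ lie in such strips. So $Y$ meets at most $e^{(kn+o(n))(q-p)^+}$ of the sets $f_v(\Lambda)$, $v\in\mathcal W^q$. Each corresponding cylinder has mass at most $(\#W_n)^{-q}$, whence
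\begin{equation}\label{fine}
\dim\pi_*m\ge\frac{h-k}{\chi_1'}+\frac k{\chi_2'}-o(1).
\end{equation}

\subsubsection*{Three cases}

For $V\in\mathcal V$ and a word $w$, put
$$
b_V(w)=\log\|M_w^{-1}|V\|,\quad a_V(w)=\log|\det M_w^{-1}|-b_V(w),\quad\xi_V=b_V-a_V.
$$
The increments of $a_V$ and $b_V$ lie in a compact subset of $(0,\infty)$. In orthonormal frames adapted to the lines $M_{w|l}^{-1}V$, the factors of $M_w$ are triangular. Multiplying them gives, for $w$ of length $n\ge1$,
\begin{equation}\label{norm}
\|M_w\|\le Cn\,e^{-a_V(w)}\max_{0\le l\le n}e^{-\xi_V(w|l)}.
\end{equation}
Every $x\in\Sigma$ has at least one of the following properties.
\begin{itemize}
\item[(A)] $\#\mathcal V\le2$ and, for some $V\in\mathcal V$, $\xi_V(x|n)\ge-\ep n$ for all large $n$.
\item[(B)] For infinitely many prefixes $w$ of $x$, the ratio of the singular values of $M_w$ is bounded by a fixed constant.
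\item[(C)] $\mathcal V=\{V\}$, and infinitely many prefixes $w$ of $x$ satisfy $\xi_V(w)=\min_l\xi_V(w|l)\le-\ep|w|$.
\end{itemize}
Indeed, if $\#\mathcal V\ge3$, the $M_i$ generate a finite group in $PGL_2(\R)$, so (B) holds. If $\mathcal V=\{V,V'\}$, then $\xi_{V'}=-\xi_V$; when (A) fails, $\xi_V(x|n)$ changes sign infinitely often, which gives (B). If $\#\mathcal V=1$ and (A) fails, (C) holds. So there is a Borel set $F\subset E_\varphi(\alpha)$ with $\dim\pi(F)>t$ whose points all have the same property.

\smallskip
\emph{Case} (A). By countable stability of the dimension, we may assume that $V$ and the threshold for $n$ are the same for all $x\in F$. We apply Proposition~\ref{select} with $\eta=\ep$, $\K=\{\mu:\int\varphi\,d\mu=\alpha\}$ and
$$
a_n(x)=a_V(x|n)-\ep n,\qquad b_n(x)=b_V(x|n).
$$
The family $\mathcal Z_n$ consists of the strips parallel to $V$ of width at most $e^{-C_2n}$, with $C_2$ large. The first bound in (\ref{hyp}) is (\ref{norm}). For the second, let $w=x|n$. The preimage under $f_w$ of such a strip is parallel to $M_w^{-1}V$ and has width at most $e^{a_V(w)-C_2n}\le e^{-b_V(w)}$, while $f_w$ contracts that direction by $e^{-b_V(w)}$.

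The proposition provides $W_n$, $h$, $k$, $\chi_1$ and $\chi_2$. Since $\|M_w^{-1}\|=\|M_w\|/|\det M_w|$, (\ref{norm}) shows that (\ref{fine}) applies with $\chi_i'=\chi_i+\ep+C\theta$. Hence $\dim\pi_*m\ge t-O(\ep)$.

\smallskip
\emph{Cases} (B) \emph{and} (C). Let $\sigma_1(w)\ge\sigma_2(w)$ be the singular values of $M_w$. Given $\eta>0$, consider the words $w$ as in (B), respectively (C), on whose cylinder the Birkhoff average at time $|w|$ is within $\eta$ of $\alpha$. Each point of $F$ has infinitely many such prefixes. The set $f_w(\Lambda)$ is covered by one ball of radius $C\sigma_1$, and also by $C\sigma_1/\sigma_2$ balls of radius $\sigma_2$. As $\dim\pi(F)>t$, the sum of $\sigma_1^{\min(t,1)}\sigma_2^{(t-1)^+}$ over these words diverges. For infinitely many $n$, the words of length $n$ thus contribute at least $n^{-2}$.

Apply the pigeonhole principle to the integer parts of $\log\sigma_1$ and $\log\sigma_2$, and let $\eta\to0$ along a subsequence. We get sets $W_n$ as above, on which $\sigma_i=e^{-\chi_in+o(n)}$, with
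\begin{equation}\label{lyap}
h\ge\min(t,1)\chi_1+(t-1)^+\chi_2.
\end{equation}

In case (B) we have $\chi_1=\chi_2$, and (\ref{crude}) gives $\dim\pi_*m\ge t-O(\theta)$.

In case (C), (\ref{norm}) gives $b_V=\chi_1n+o(n)$ and $a_V=\chi_2n+o(n)$ on $W_n$, so $\chi_2\ge\chi_1+\ep$. Take $V$ as the second axis. As $\theta$ is much smaller than $\ep$, the second diagonal entry of each $M_v$ is larger in modulus than the first. Some pair $M_i,M_j$ does not commute, since otherwise both eigenlines of $M_v$ would be invariant, contrary to the choice of $\mathcal V$. Modify $\mathcal W$ by inserting $ij$ or $ji$ before $u_0$, each with probability $1/2$; this does not affect the choice of positive $p_s$ with $\int\varphi\,d\nu=\alpha$.

The new system contains two different matrices with the same diagonal, so it is not simultaneously diagonalizable. Its pieces are disjoint, and its second iterate has positive diagonal entries. Per letter of $\mathcal W$, the entropy of $m$ is at least $hn-o(n)$ and its exponents are $(\chi_i+O(\theta))n$. The quoted result and (\ref{lyap}) give $\dim\pi_*m\ge t-O(\theta)$.\qed

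\subsection{Proof of Theorem~\ref{thC}}

We write the two coordinates of a point in base $64$ and regard them as two tapes of cells. Nonlinear terms will copy a small amount of information from one tape to the other and back, so that it appears earlier than it would for an affine system. Invariant measures gain nothing from this.

\subsubsection*{The construction}

Let $\rho=r+1$ and $N=720\rho^2$. A letter is a triple
$$
(\tau,\beta,\zeta)\in\{1,2\}\times\{0,1\}\times\{0,1\}^N.
$$
We call $\tau$ its \emph{type}, $2\tau+\beta-1\in\{1,2,3,4\}$ its \emph{label}, and the entries of $\zeta$ its \emph{private bits}. Let $(\Sigma,\sigma)$ be the full shift on these letters. A \emph{run} of $\omega=\omega_0\omega_1\cdots\in\Sigma$ is a maximal block, possibly infinite, of consecutive letters of the same type.

The letters of $\omega$ occupy successive stretches of both tapes. A letter of type $\tau$ takes a \emph{long} stretch of $N$ cells on tape $\tau$, and a \emph{short} stretch of $4$ cells on the other tape. The stretches of a run are the unions of those of its letters. The digit in a cell is
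$$
(\text{private bit})+2\,(\text{header})+10\,(\text{record})\in\{0,\dots,49\},
$$
and it determines these three entries. They are $0$ except as follows.
\begin{enumerate}
\item The private bits of a letter fill its long stretch.
\item The label of a letter is the header of the first cell of both its stretches.
\item Consider a run other than the first one, of length $l\le\infty$. Number the letters from the start of this run, and the cells from the start of its long stretch, beginning with $1$. The label of the $k$-th letter is recorded in cell $4\rho k$ if this letter belongs to the run. It is recorded in cell $4\rho^2k$ if the letter belongs to the next run and $k\le10l$.
\end{enumerate}
Since $N\ge40\rho^2$, the records made by a run lie in distinct cells of its own long stretch.

Let $\pi(\omega)\in[0,1]^2$ be the point with these expansions. The map $\pi$ is continuous, and it is injective because headers and private bits determine $\omega$. Put $\Lambda=\pi(\Sigma)$. As the digits are at most $49$, if $i$ is the first cell in which the pairs of tapes of $\omega$ and $\omega'$ differ, then
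\begin{equation}\label{digits}
C^{-1}64^{-i}\le|\pi\omega-\pi\omega'|\le C\,64^{-i}.
\end{equation}
By construction,
\begin{equation}\label{rec}
\pi(\omega)=M_{\omega_0}\pi(\sigma\omega)+c_{\omega_0}+\psi(\omega).
\end{equation}
Here $M_{\omega_0}$ is $\mathrm{diag}(64^{-N},64^{-4})$ for type $1$ and $\mathrm{diag}(64^{-4},64^{-N})$ for type $2$, and $c_{\omega_0}$ depends only on $\omega_0$. The term $\psi(\omega)$ is the contribution of the records made by the run starting at $\omega_1$, and it vanishes if no run starts there.

\begin{lemma}
For all $\omega,\omega'\in\Sigma$ we have $|\psi(\omega)-\psi(\omega')|\le C|\pi\omega-\pi\omega'|^\rho$.
\end{lemma}

\begin{proof}
The function $\psi$ depends only on the labels, so let $k$ be the first index at which these differ. If $k\le1$, then $|\pi\omega-\pi\omega'|\ge C^{-1}$. Let $k\ge2$. If $\omega_0$ and $\omega_1$ have the same type, both values of $\psi$ vanish. By symmetry, we may thus assume that $\omega_0$ has type $2$ and $\omega_1$ has type $1$. The records in $\psi$ of the letters $1,\dots,k-1$ are the same for $\omega$ and $\omega'$. We distinguish cases according to the number of runs that these letters meet.

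\emph{One run.} The remaining records lie in cells numbered at least $4\rho k$, so $|\psi(\omega)-\psi(\omega')|\le C\,64^{-4\rho k}$. The headers in cell $N+4k-3$ of tape $2$ differ, so $|\pi\omega-\pi\omega'|\ge C^{-1}64^{-4k}$.

\emph{Two runs.} Let $l\le k-2$ be the length of the first. If $\omega_k$ and $\omega_k'$ both have type $1$, there are no further records, and $\psi(\omega)=\psi(\omega')$. Otherwise the remaining records lie in cells numbered at least $4\rho^2k$, so $|\psi(\omega)-\psi(\omega')|\le C\,64^{-4\rho^2k}$.

Consider the cell numbered $4\rho(k-l)$ in the long stretch of the second of these runs, which is cell $N+4l+4\rho(k-l)$ of tape $2$. If letter $k$ has type $2$, the record in this cell is its label. If letter $k$ has type $1$, the run has length $k-l-1\ge1$. The cell then still lies in its long stretch, between its records of the two kinds, and the record there is $0$. So $\omega$ and $\omega'$ differ in this cell, and $|\pi\omega-\pi\omega'|\ge C^{-1}64^{-4\rho k}$.

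\emph{At least three runs.} There are no further records, and $\psi(\omega)=\psi(\omega')$.
\end{proof}

As $\rho>r$, Whitney's extension theorem \cite{Wh} extends $\psi\circ\pi^{-1}$ to a $C^r$ map $\Psi:\R^2\to\R^2$ whose derivatives of orders $1,\dots,r$ vanish on $\Lambda$. On disjoint neighbourhoods of the sets $\pi([i])$, where $i$ ranges over the letters, define
$$
f(z)=M_i^{-1}\big(z-c_i-\Psi(z)\big).
$$
By (\ref{rec}) we have $f\circ\pi=\pi\circ\sigma$, and $Df=M_i^{-1}$ on $\pi([i])$. The map $f$ is a local diffeomorphism sending $\pi([i])$ bijectively onto $\Lambda$. It therefore has contracting inverse branches defined on a neighbourhood of $\Lambda$, and any point whose orbit stays close to $\Lambda$ belongs to $\Lambda$. Thus $(\Lambda,f)$ is a $C^r$ repeller.

\subsubsection*{Upper bound for the invariant measures}

Let $\Sigma'$ be the set of sequences whose type is constant, or in which both types have a positive asymptotic frequency. By the ergodic decomposition, $\Sigma'$ has full measure for every invariant measure. Let $m$ be the uniform Bernoulli measure on $\Sigma$.

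Take $\omega\in\Sigma'$. By symmetry, suppose that type $2$ has frequency $\gamma\ge1/2$. The first $n$ letters occupy at least $u$ cells of each tape, for some
$$
u=\big(4\gamma+N(1-\gamma)\big)n+o(n).
$$
Either the type is constant, or the run containing the $n$-th letter and the following run have length $o(n)$. In both cases the first $u$ cells of the two tapes are fixed by the first $n+o(n)$ labels and by the private bits lying in those cells. There are at most $N(1-\gamma)n+o(n)$ such bits on tape $1$, and at most $u$ on tape $2$. A label consists of two bits, and $2\le4\gamma$. Hence
$$
-\log_2\pi_*m\big(B(\pi\omega,C\,64^{-u})\big)\le2n+N(1-\gamma)n+u+o(n)\le2u+o(u).
$$
So the lower local dimension of $\pi_*m$ is at most $1/3$ at every point of $\pi(\Sigma')$. This gives $\dim\pi(\Sigma')\le1/3$ (see \cite{Fa}), and $\dim\nu\le1/3$ for all $\nu\in\M$.

\subsubsection*{Lower bound for a level set}

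Let $\varphi(\pi\omega)$ be the bit $\beta$ of $\omega_0$, so that $L_\varphi=[0,1]$. Fix the types so that the $j$-th run has length $9^j$ for all $j\ge0$. Choose all the bits $\beta$ and all the private bits independently and uniformly. The law $m^*$ of $\pi(\omega)$ is carried by $E_\varphi(1/2)$.

Let $N9^{j-1}\le u<N9^j$, with $j\ge2$. We count the random bits that can be read in the first $u$ cells of the two tapes.

The short stretch of run $i$ follows the long stretch of run $i-1$, which has $N9^{i-1}$ cells. So only the short stretches of the runs $i\le j$ can meet the first $u$ cells. They have at most $4\sum_{i\le j}9^i\le9^{j+1}/2$ cells in total. Hence we can read at least $2u-9^{j+1}/2$ private bits.

The long stretch of run $j$ is preceded on its tape by at most
$$
N\sum_{i\le j-2}9^i+4\sum_{i\le j-1}9^i\le\frac{N9^{j-1}}2
$$
cells. It records the labels of all the $9^{j+1}$ letters of run $j+1$ within its first $40\rho^29^j=N9^{j-1}/2$ cells. Hence we can also read $9^{j+1}$ bits $\beta$.

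Altogether, the first $u$ cells determine at least
$$
2u+\frac{9^{j+1}}2\ge\Big(2+\frac9{2N}\Big)u
$$
independent uniform bits. By (\ref{digits}), every ball of radius $C^{-1}64^{-u}/3$ has $m^*$-measure at most $2^{-(2+9/(2N))u}$. The mass distribution principle gives
$$
\dim E_\varphi(1/2)\ge\frac16\Big(2+\frac9{2N}\Big)=\frac13+\frac1{960(r+1)^2}.\qquad\qed
$$

\begin{thebibliography}{99}

\bibitem{Ba} K. Bara\'nski, Hausdorff dimension of the limit sets of some planar geometric constructions, \emph{Adv. Math.} 210 (2007).

\bibitem{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, Hausdorff dimension of planar self-affine sets and measures, \emph{Invent. Math.} 216 (2019); arXiv:1712.07353.

\bibitem{BJKR} B. B\'ar\'any, T. Jordan, A. K\"aenm\"aki and M. Rams, Birkhoff and Lyapunov spectra on planar self-affine sets, \emph{Int. Math. Res. Not.} (2021); arXiv:1805.08004.

\bibitem{BF} J. Barral and D.-J. Feng, Weighted thermodynamic formalism on subshifts and applications, \emph{Asian J. Math.} 16 (2012).

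\bibitem{BM} J. Barral and M. Mensi, Multifractal analysis of Birkhoff averages on ``self-affine'' symbolic spaces, \emph{Nonlinearity} 21 (2008).

\bibitem{BS} L. Barreira and B. Saussol, Variational principles and mixed multifractal spectra, \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem{DS} T. Das and D. Simmons, The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result, \emph{Invent. Math.} 210 (2017).

\bibitem{Fa} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{FLW} D.-J. Feng, K.-S. Lau and J. Wu, Ergodic limits on the conformal repellers, \emph{Adv. Math.} 169 (2002).

\bibitem{GP} D. Gatzouras and Y. Peres, Invariant measures of full dimension for some expanding maps, \emph{Ergodic Theory Dynam. Systems} 17 (1997).

\bibitem{JS} T. Jordan and K. Simon, Multifractal analysis of Birkhoff averages for some self-affine IFS, \emph{Dyn. Syst.} 22 (2007).

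\bibitem{KR} A. K\"aenm\"aki and H. W. J. Reeve, Multifractal analysis of Birkhoff averages for typical infinitely generated self-affine sets, \emph{J. Fractal Geom.} 1 (2014).

\bibitem{KP} R. Kenyon and Y. Peres, Measures of full dimension on affine-invariant sets, \emph{Ergodic Theory Dynam. Systems} 16 (1996).

\bibitem{LG} S. Lalley and D. Gatzouras, Hausdorff and box dimensions of certain self-affine fractals, \emph{Indiana Univ. Math. J.} 41 (1992).

\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs, arXiv:2608.30744.

\bibitem{Lu} N. Luzia, A variational principle for the dimension for a class of non-conformal repellers, \emph{Ergodic Theory Dynam. Systems} 26 (2006).

\bibitem{Mc} C. McMullen, The Hausdorff dimension of general Sierpi\'nski carpets, \emph{Nagoya Math. J.} 96 (1984).

\bibitem{PU} F. Przytycki and M. Urba\'nski, \emph{Conformal Fractals: Ergodic Theory Methods}, Cambridge University Press, 2010.

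\bibitem{Re} H. W. J. Reeve, Multifractal analysis for Birkhoff averages on Lalley--Gatzouras repellers, \emph{Fund. Math.} 212 (2011).

\bibitem{Si} K. Sigmund, On dynamical systems with the specification property, \emph{Trans. Amer. Math. Soc.} 190 (1974).

\bibitem{Wh} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934).

\end{thebibliography}

\end{document}
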